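\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[The inverse source problem with external forces]{A short proof of generic uniqueness and stability for the inverse source problem in transport with external forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lai and Zhou that, for generic coefficients, the source in a transport equation with external force is stably determined by the outgoing flux. The main tools are Plancherel's theorem and the spectral theory of compact operators. The scattering kernel may be any $C^2$ function. We also show that the absence of conjugate points, which the original proof uses tacitly, cannot be omitted.
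\end{abstract}

\maketitle

\section{Introduction}
This note concerns the recovery of a source inside a scattering medium in which the particles are accelerated by a force. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary and outer unit normal $\nu$. The force is
\[
F(x,\theta)=-\nabla\varphi(x)+Y(x)\theta ,
\]
with a smooth potential $\varphi$ and a smooth skew-symmetric matrix $Y$. The energy $\frac12|\dot\gamma|^2+\varphi(\gamma)$ is constant along the solutions of $\ddot\gamma=F(\gamma,\dot\gamma)$. We fix a value $\tau>\max\varphi$ of the energy, call the corresponding solutions \emph{trajectories}, and put
\[
p=\sqrt{2(\tau-\varphi)},\qquad S^\tau\Omega=\{(x,\theta):x\in\Omega,\ |\theta|=p(x)\}.
\]
The set $S^\tau\Omega^2$ consists of the triples $(x,\theta,\theta')$ with $|\theta|=|\theta'|=p(x)$, and $\p_\pm S^\tau\Omega$ is the part of $\p S^\tau\Omega$ where $\pm\theta\cdot\nu>0$. A source $f$ produces a density $u$ satisfying
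\begin{equation}\label{transport}
\theta\cdot\nabla_xu+F\cdot\nabla_\theta u+\sigma u=Ku+f\quad\text{in }S^\tau\Omega,\qquad u|_{\p_-S^\tau\Omega}=0,
\end{equation}
where $\sigma(x,\theta)$ is the absorption and
\[
Ku(x,\theta)=\int_{|\theta'|=p(x)}k(x,\theta,\theta')u(x,\theta')\,d\theta' .
\]

\subsection{Inverse problems and related results}
The measurement is $\A f=u|_{\p_+S^\tau\Omega}$. The outgoing boundary carries the measure $d\xi=|\theta\cdot\nu|\,d\mu(x)\,d\theta$, where $d\mu$ is surface measure. We call \eqref{transport} \emph{well-posed} if it has a unique solution $u\in L^2(S^\tau\Omega)$ for each $f\in L^2(S^\tau\Omega)$, and $\A$ is bounded into $L^2(\p_+S^\tau\Omega,d\xi)$. The inverse problem is to find $f=f(x)$ from $\A f$. For $k=0$, the map $\A$ on $L^2(\Omega)$ is the attenuated X-ray transform along the trajectories, denoted by $I_{\sigma,F}$.

For $F=0$, Bal and Tamasan \cite{BT} solved the problem for small scattering, and Stefanov and Uhlmann \cite{SU} solved it for generic $(\sigma,k)$. Hubenthal \cite{H} adapted the latter argument to partial data, and Lai and Zhou \cite{LZ} adapted it to the force $F$. Bal and Monard \cite{BM} treated kernels of finite harmonic content on simple surfaces by a different method.

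The proofs in \cite{SU,LZ} use the Calder\'on--Zygmund theorem, a pseudodifferential parametrix with a finite rank correction, the results of \cite{FSU} on analytic weights, and two applications of the analytic Fredholm theorem. They also need $k$ to be a product $\kappa_1(x,\theta)\kappa_2(x,\theta')$ or, in \cite{SU}, a rapidly convergent sum of products. None of these ingredients is needed in Sections \ref{sec:forward} and \ref{sec:inverse}.

\subsection{Main results}
As in \cite{LZ}, the measurements are taken on the boundary of a larger smooth bounded domain $\Omega_1\Supset\Omega$. The functions $\varphi$ and $Y$ are smooth near $\overline\Omega_1$, and $\varphi<\tau$ there. We extend $f$ by zero, and we extend
\[
(\sigma,k)\in\mathscr X:=C^2(S^\tau\overline\Omega)\times C^2(S^\tau\overline\Omega^2)
\]
to $C^2$ functions over $\overline\Omega_1$ by fixed bounded linear operators. The measurement operator of $\Omega_1$ is $\A_1:L^2(\Omega_1)\to L^2(\p_+S^\tau\Omega_1,d\xi)$.

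Throughout, both domains are \emph{non-trapping}: every trajectory leaves them in both time directions. Both are also \emph{strictly convex with respect to $F$}: a trajectory tangent to the boundary at $t=0$ lies outside the closed domain for small $t\ne0$.

Let $\gamma_{x,v}$ be the trajectory that starts at $x$ in the direction $v\in\Sn$. We say that there are \emph{no conjugate points} if, for each $x\in\overline\Omega_1$, the Jacobian of $(t,v)\mapsto\gamma_{x,v}(t)$ is nonzero for $t\neq0$ as long as the trajectory stays in $\overline\Omega_1$. We say that $Y$ is a \emph{magnetic field} if the $2$-form $\sum Y_{ij}\,dx^i\wedge dx^j$ is closed. Finally, we fix a smooth domain $\Omega'$ with $\Omega\Subset\Omega'\Subset\Omega_1$.

\begin{theorem}[Uniqueness and stability]\label{main}
Assume that there are no conjugate points. There is an open and dense set $\mathscr V\subset\mathscr X$ on which \eqref{transport} is well-posed in $\Omega$ and in $\Omega_1$, and which has the following property. If $(\sigma,k)\in\mathscr V$ and $I_{\sigma,F}$ is injective, then
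\begin{enumerate}
\item $\A_1$ is injective on $L^2(\Omega)$;
\item with a constant $C$ locally uniform in $(\sigma,k)$, every $f\in L^2(\Omega)$ satisfies
\begin{equation}\label{stability}
\|f\|_{L^2(\Omega)}\le C\|\A_1^*\A_1f\|_{H^1(\Omega')} .
\end{equation}
\end{enumerate}
The set $\mathscr V$ contains a neighborhood of $(\sigma,0)$ whenever $I_{\sigma,F}$ is injective. This always applies to $(0,0)$ if $Y$ is a magnetic field.
\end{theorem}

This is \cite[Theorem 1.1]{LZ} with two improvements. The kernel need not be a product, and the norm of $H^1(\Omega_1)$ is replaced by the smaller norm of $H^1(\Omega')$.

\begin{remark}
Our statement makes explicit two points that are implicit in \cite{LZ}. Neither concerns the direct problem, for which Theorem \ref{wellposed} needs no further hypothesis.

(i) Conjugate points are not mentioned in the statement of \cite[Theorem 1.1]{LZ}. Their absence is used in the proof of \cite[Lemma 2.1]{LZ}, where $(t,v)\mapsto\gamma_{x,v}(t)$ is taken to be a local diffeomorphism for every $t\ne0$. Without this hypothesis the theorem is false: in Appendix \ref{app:conj} the stability estimate fails at $(\sigma,k)=(0,0)$, although $I_{0,F}$ is injective. We do not know whether (1) alone survives conjugate points.

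(ii) In \cite{LZ} the flow is treated as a Hamiltonian magnetic flow, which corresponds to a closed $2$-form. We use closedness only to know that $I_{0,F}$ is injective. For other skew-symmetric $Y$ we obtain $(0,0)\in\mathscr V$ only when the injectivity hypothesis of the theorem holds at $\sigma=0$.
\end{remark}

The proof rests on three observations. First, if $\A_1$ fails to be injective for $(\sigma,\lambda k)$, then $1/\lambda$ is an eigenvalue of one compact operator that does not depend on $\lambda$; see \eqref{eigen}. Second, the single scattering operator is itself compact, so there is no need to square it. Third, an integration by parts on the sphere gives an $L^2\to H^1$ bound precise enough to allow freezing of coefficients. This replaces both the singular integral theory and the parametrix.

From \cite{SU,LZ} we keep the scaling $k\mapsto\lambda k$ and the comparison of $\A_1^*\A_1$ with the normal operator without scattering. Splitting off the leading part of a kernel, and treating $\theta'$ as a parameter, also appear in \cite{SU}. The polar coordinates below come from \cite{FSU}. Lemma \ref{compact} is a form of velocity averaging \cite{GLPS}. The logarithm in Lemma \ref{model} is a regularization of the one in the classical formula for the symbol of a singular integral \cite[Chapter II, \S4]{Stein}, and freezing coefficients is Korn's device from elliptic theory.

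Section \ref{sec:forward} treats the direct problem and Section \ref{sec:inverse} the inverse problem. Appendix \ref{app:zero} deduces the last sentence of Theorem \ref{main} from a known result, and Appendix \ref{app:conj} contains the counterexample.

\section{The forward problem}\label{sec:forward}
We work on $\Omega_1$; everything in this section applies equally to $\Omega$. Conjugate points are allowed here.

\subsection{Notations}
Writing $\theta=p(x)v$, we identify $S^\tau\Omega_1$ with $M=\Omega_1\times\Sn$. We denote its points by $z=(x,v)$ and the flow by $\phi_t$. After absorbing the factor $p^{n-1}$ into $k$, we have $Ku(x,v)=\int k(x,v,v')u(x,v')\,dv'$.

Let $\ell_-(z)<0<\ell_+(z)$ be the exit times of $z\in M$, and let $z_+=\phi_{\ell_+(z)}z$. The exit times are bounded, by non-trapping and compactness. Strict convexity forces a trajectory coming from the interior to meet the boundary transversally, so $\ell_\pm$ are smooth on $M$.

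The field $(\theta,F)$ on $\R^{2n}$ is divergence free, and Lebesgue measure is $p^{n-2}dx\,dv\,d\tau$ when the energy is used as a coordinate. Hence $\phi_t$ preserves $dm=p^{n-2}dx\,dv$, which we use to define $L^2(M)$. The flux of $m$ through $\p_+M:=\p_+S^\tau\Omega_1$ is $p^{-1}d\xi$. This gives Santal\'o's formula
\begin{equation}\label{santalo}
\int_Mh\,dm=\int_{\p_+M}\int_{\ell_-(z)}^0h(\phi_tz)\,dt\;p^{-1}d\xi(z).
\end{equation}

Let $\Pi f(x,v)=f(x)$, so that $\Pi^*h=p^{n-2}\int h\,dv$. A \emph{weight} is a bounded measurable function $a$ on $D=\{(z,t):z\in M,\ \ell_-(z)\le t\le\ell_+(z)\}$, extended by zero. It defines the operator
\[
T_ah(z)=\int a(z,t)\,h(\phi_tz)\,dt .
\]
The involution $(z,t)\mapsto(\phi_tz,-t)$ of $D$ preserves $dm\,dt$. Therefore $\|T_a\|\le C\sup|a|$ on $L^2(M)$, and $T_a^*$ has the weight $\overline{a(\phi_tz,-t)}$.

Put $W(z,t)=\exp\int_0^t\sigma(\phi_sz)\,ds$. For $k=0$, the solution of \eqref{transport} with source $h$ and its outgoing trace are
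\[
Gh(z)=\int_{\ell_-(z)}^0W(z,t)h(\phi_tz)\,dt,\qquad Rh=Gh|_{\p_+M}.
\]
By \eqref{santalo}, the operator $R:L^2(M)\to L^2(\p_+M,d\xi)$ is bounded and
\begin{equation}\label{Rstar}
R^*g(z)=(pg)(z_+)\big/\,\overline{W(z,\ell_+(z))}.
\end{equation}
Since $Rh(z_+)=T_Wh(z)/W(z,\ell_+(z))$, the three operators $G$, $G^*$ and $E:=R^*R$ are all of the form $T_a$. Their weights are, respectively,
\begin{equation}\label{weights}
\mathbf 1_{t<0}\,W(z,t),\qquad \frac{\mathbf 1_{t>0}}{\overline{W(z,t)}},\qquad \frac{p(z_+)\,W(z,t)}{|W(z,\ell_+(z))|^{2}} .
\end{equation}

\subsection{Preliminary results}
Call a kernel \emph{weakly singular} if it is bounded by $C_0|x-y|^{1-n}$. Here $x$ and $y$ range over bounded sets, and there may be further variables in $\Sn$. Such a kernel defines a compact operator on $L^2$ of norm at most $CC_0$. Indeed, the part with $|x-y|<\delta$ has norm at most $CC_0\delta$ by Schur's test, and the rest is Hilbert--Schmidt.

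Write $\gamma_{x,v}(t)=x+t\zeta(x,v,t)$, where $\zeta$ is smooth and $\zeta(x,v,0)=p(x)v$. Put $r=t|\zeta|$ and $\omega=\zeta/|\zeta|$. The map $(t,v)\mapsto(r,\omega)$ is the identity on $\{0\}\times\Sn$ and has Jacobian $p(x)$ there. It is therefore a diffeomorphism for $|t|\le\varepsilon$, with $\varepsilon>0$ independent of $x\in\overline\Omega_1$. On each of the sets $0<\pm t\le\varepsilon$ we may thus use the coordinate
\begin{equation}\label{polar}
y=\gamma_{x,v}(t)=x+r\omega,\qquad dt\,dv=J(x,r,\omega)\,|x-y|^{1-n}\,dy,
\end{equation}
where $J$ is smooth and $J(x,0,\omega)=1/p(x)$.

\begin{lemma}\label{compact}
For every weight $a$ and every bounded $k$, the operators $KT_a$, $T_aK$ and $T_a\Pi$ are compact.
\end{lemma}

\begin{proof}
Splitting $a$ into finitely many pieces, we may assume that it vanishes for $t$ outside an interval of length $\varepsilon$. Then $T_aT_a^*=T_c$, where
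\[
c(z,t)=\int a(z,s)\,\overline{a(\phi_tz,s-t)}\,ds
\]
vanishes for $|t|>\varepsilon$. Hence $KT_cK^*h(x,v)$ is the integral of $h(\gamma_{x,v'}(t),v'')$, times a bounded function, over $|t|\le\varepsilon$ and $v',v''\in\Sn$. By \eqref{polar} its kernel is weakly singular. So $(KT_a)(KT_a)^*$ is compact, and therefore $KT_a$ is compact. Taking adjoints gives the claim for $T_aK$. Finally, $\Pi=K\Pi$ when $K$ is the average over $\Sn$.
\end{proof}

\subsection{The well-posedness result}
Let $\mathscr U\subset\mathscr X$ be the set of pairs for which $Id-KG$ is invertible, both over $\Omega$ and over $\Omega_1$.

\begin{theorem}[Well-posedness]\label{wellposed}
On $\mathscr U$, the problem \eqref{transport} is well-posed in $\Omega$ and in $\Omega_1$. The set $\mathscr U$ is open and contains every pair $(\sigma,0)$. For each $(\sigma,k)\in\mathscr X$ it contains $(\sigma,\lambda k)$ for all but countably many $\lambda\in\R$. In particular, it is dense.
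\end{theorem}

\begin{proof}
Integration along trajectories turns \eqref{transport} into $u=Gh$ with $h=f+Ku$. Equivalently, $u=Gh$ with $h=f+KGh$. So on $\mathscr U$ the unique solution and its trace are
\begin{equation}\label{solution}
u=GPf,\qquad u|_{\p_+M}=RPf,\qquad\text{where } P=(Id-KG)^{-1}.
\end{equation}
The set $\mathscr U$ is open because $KG$ is norm continuous in $(\sigma,k)$. By Lemma \ref{compact}, $KG$ is compact, so its spectrum is countable.
\end{proof}

\section{Inverse source problem}\label{sec:inverse}
In this section there are no conjugate points. We begin with a standard geometric consequence.

\begin{lemma}\label{geometry}
For $x\in\Omega_1$, the map $(t,v)\mapsto\gamma_{x,v}(t)$ is a diffeomorphism from $\{0<t\le\ell_+\}$ onto $\overline\Omega_1\setminus\{x\}$, and likewise from $\{\ell_-\le t<0\}$. An arc of a trajectory in $\Omega_1$ with both endpoints in $\Omega$ lies in $\Omega$.
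\end{lemma}

\begin{proof}
The set $\{tv:0\le t\le\ell_+(x,v)\}$ is a closed topological ball. By \eqref{polar}, transversality and the absence of conjugate points, $tv\mapsto\gamma_{x,v}(t)$ is a local homeomorphism from this ball to $\overline\Omega_1$. It is thus a finite covering. Its degree divides the Euler characteristic of the ball, so the degree is one.

Fix $x\in\Omega$. The set of $y\in\Omega$ for which the arc from $x$ to $y$ lies in $\Omega$ is open and contains $x$. It is also closed in $\Omega$, because by strict convexity an arc in $\overline\Omega$ cannot touch $\p\Omega$ between its endpoints. So it equals $\Omega$.
\end{proof}

Thus each trajectory crosses $\Omega$ at most once. For $k=0$ and $f\in L^2(\Omega)$, the value of $\A_1f$ on a trajectory is then the value of $I_{\sigma,F}f$ on that crossing times a nonzero factor. Null sets correspond by \eqref{santalo}, so
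\begin{equation}\label{same}
I_{\sigma,F}\text{ is injective}\iff \A_1\text{ is injective on $L^2(\Omega)$ for the pair }(\sigma,0).
\end{equation}

\subsection{Analysis of the normal operator}
We will compare $\A_1^*\A_1$ with the Euclidean operator
\[
A_bf(x)=\int_{\Sn}b(x,\omega)\int_0^\infty e^{-r}f(x+r\omega)\,dr\,d\omega .
\]
Its kernel at $y=x+r\omega$ is $b(x,\omega)e^{-r}r^{1-n}$, which is weakly singular. We write $\nabla_\omega$ for the gradient on the sphere, and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$.

\begin{lemma}\label{model}
Let $B\subset\R^n$ be a smooth bounded domain and let $b\in C^1(\overline B\times\Sn)$. Then $A_b:L^2(\R^n)\to H^1(B)$ is bounded, and
\[
\|\nabla A_bf-A_{\nabla_xb}f\|_{L^2(B)}\le C_n\sup_{B\times\Sn}\big(|b|+|\nabla_\omega b|\big)\,\|f\|_{L^2},
\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty(\R^n)$. Let $u(x,\omega)$ be the inner integral in $A_bf$. Its Fourier transform in $x$ is $\hat f(\eta)/(1-i\eta\cdot\omega)$. Define $h(x,\omega)$ by
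\[
\hat h(\eta,\omega)=\hat f(\eta)\,\log\frac{1-i\eta\cdot\omega}{\langle\eta\rangle}.
\]
The fraction has positive real part, and its modulus lies between $|\eta\cdot\omega|/|\eta|$ and $1$. Since $\log|\omega_1|\in L^2(\Sn)$, the logarithm is bounded in $L^2(\Sn)$ uniformly in $\eta$. By Plancherel's theorem, $u$ and $h$ have norm at most $C_n\|f\|_{L^2}$ in $L^2(\R^n\times\Sn)$.

From $\nabla_\omega(\eta\cdot\omega)=\eta-(\eta\cdot\omega)\omega$ we get
\[
\nabla_xu=(u-f)\,\omega-\nabla_\omega h .
\]
Multiply by $b$ and integrate over the sphere. The identity $\int\nabla_\omega(bh)\,d\omega=(n-1)\int bh\,\omega\,d\omega$ gives
\[
\nabla A_bf-A_{\nabla_xb}f=\int_{\Sn}\Big(b\,\big(u-f-(n-1)h\big)\,\omega+h\,\nabla_\omega b\Big)\,d\omega .
\]
Both claims now follow from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{elliptic}
Let $b\in C^1(\overline{\Omega'}\times\Sn)$ be positive. If $f_j\to0$ weakly in $L^2(\Omega)$ and $A_bf_j\to0$ in $H^1(\Omega')$, then $\|f_j\|_{L^2}\to0$.
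\end{lemma}

\begin{proof}
Fix $x_0\in\overline\Omega$ and let $b_0=b(x_0,\cdot)$. The operator $A_{b_0}$ is a Fourier multiplier, and the real part of its symbol is
\[
\int_{\Sn}\frac{b_0(\omega)}{1+(\eta\cdot\omega)^2}\,d\omega\ge\frac c{\langle\eta\rangle},\qquad c>0,
\]
as one sees by integrating over $|\eta\cdot\omega|\le1$. Hence $c\|g\|_{L^2}\le\|A_{b_0}g\|_{H^1(\R^n)}$. Choose a ball $B\subset\Omega'$ centered at $x_0$ on which $C_n(|b-b_0|+|\nabla_\omega(b-b_0)|)\le c/2$. Let $\psi\in C_c^\infty(B)$ and $g_j=\psi f_j$.

Compact operators send $f_j$ and $g_j$ to zero in norm. The kernel of $A_b\psi-\psi A_b$ contains the factor $\psi(y)-\psi(x)$, so both it and its $x$-gradient are weakly singular. Thus $A_bg_j\to0$ in $H^1(B)$. The kernel of $A_{b_0}$ and its gradient are square integrable over $x\notin B$, $y\in\operatorname{supp}\psi$. Thus $A_{b_0}g_j\to0$ in $H^1(\R^n\setminus\overline B)$. Also $A_{b-b_0}g_j$ and $A_{\nabla_xb}g_j$ tend to zero in $L^2(B)$. Lemma \ref{model} now yields
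\[
c\|g_j\|_{L^2}\le\|A_{b-b_0}g_j\|_{H^1(B)}+o(1)\le\frac c2\|g_j\|_{L^2}+o(1).
\]
So $\psi f_j\to0$ in $L^2$, and a finite partition of unity on $\overline\Omega$ finishes the proof.
\end{proof}

Call a weight $a$ \emph{regular} if its restrictions to $t>0$ and to $t<0$ extend to $C^2$ functions on the compact sets $\{(x,v,t)\in D:x\in\overline{\Omega'},\ \pm t\ge0\}$. Let $\|a\|_{C^2}$ be the sum of the two norms. The weights \eqref{weights} are regular, and in this norm they depend continuously on $\sigma\in C^2$.

\begin{lemma}\label{smoothing}
Let $a$ be regular and $k\in C^2$. As operators from $L^2$ to $H^1(\Omega')$,
\[
\|\Pi^*T_a\Pi\|\le C\|a\|_{C^2},\qquad \|\Pi^*T_aK\|\le C\|a\|_{C^2}\|k\|_{C^2},
\]
and $\Pi^*T_a\Pi-A_b$ is compact, where
\[
b(x,\omega)=p(x)^{n-3}\big(a(x,\omega,0^+)+a(x,-\omega,0^-)\big).
\]
\end{lemma}

\begin{proof}
Assume that $a$ vanishes for $t<0$. The other half is treated in the same way, with $(r,\omega)$ replaced by $(-r,-\omega)$.

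By Lemma \ref{geometry} we may substitute $y=\gamma_{x,v}(t)$ in $\Pi^*T_a\Pi f(x)$. The resulting kernel is $C^2$ on $\overline{\Omega'}\times\overline\Omega_1$ away from the diagonal. By \eqref{polar}, near the diagonal it equals $r^{1-n}\alpha(x,r,\omega)$, with $\alpha\in C^2$ and $\alpha(x,0,\omega)=b(x,\omega)$. There the kernel of $\Pi^*T_a\Pi-A_b$ is $r^{1-n}\beta$, where $\beta=\alpha-e^{-r}b$ is $C^2$ and vanishes at $r=0$. Hence
\[
|\beta|+|\nabla_\omega\beta|\le Cr\|a\|_{C^2}.
\]
So this kernel is bounded by $C\|a\|_{C^2}r^{2-n}$, and its $x$-gradient by $C\|a\|_{C^2}r^{1-n}$. By the first bound, weak differentiation produces no term on the diagonal. Therefore $\Pi^*T_a\Pi-A_b$ is compact into $H^1(\Omega')$, with norm at most $C\|a\|_{C^2}$. Together with Lemma \ref{model}, this gives the first estimate.

For the second, put $a_{v'}(z,t)=a(z,t)\,k(\phi_tz,v')$. Then
\[
\Pi^*T_aKh=\int_{\Sn}\Pi^*T_{a_{v'}}\Pi\,[h(\cdot,v')]\,dv',\qquad \|a_{v'}\|_{C^2}\le C\|a\|_{C^2}\|k\|_{C^2}.
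\]
Apply the first estimate under the integral, and then the Cauchy--Schwarz inequality in $v'$.
\end{proof}

Let $\mathscr W$ be the set of pairs in $\mathscr U$ for which $\A_1$ is injective on $L^2(\Omega)$.

\begin{proposition}\label{open}
The set $\mathscr W$ is open, and \eqref{stability} holds on $\mathscr W$ with a locally uniform constant.
\end{proposition}

\begin{proof}
By \eqref{solution}, on $\mathscr U$ we have $N:=\A_1^*\A_1=\Pi^*P^*EP\Pi$. Inserting $P^*=Id+G^*K^*P^*$ and $P=Id+KGP$, we find
\begin{equation}\label{normal}
N=\Pi^*E\Pi+(\Pi^*EK)\,(GP\Pi)+(\Pi^*G^*K^*)\,P^*\,(EP\Pi).
\end{equation}
By Lemma \ref{smoothing}, the operators $\Pi^*E\Pi$, $\Pi^*EK$ and $\Pi^*G^*K^*$ are bounded from $L^2$ to $H^1(\Omega')$ and norm continuous in $(\sigma,k)$. The other factors are norm continuous on $L^2$. Hence $N:L^2(\Omega)\to H^1(\Omega')$ depends continuously on $(\sigma,k)\in\mathscr U$.

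For every weight $a$, the operator $T_aP\Pi=T_a\Pi+(T_aK)GP\Pi$ is compact by Lemma \ref{compact}. So the last two terms of \eqref{normal} are compact into $H^1(\Omega')$. The weight of $E$ is positive at $t=0$. By Lemma \ref{smoothing}, $N-A_b$ is therefore compact for some positive $b\in C^2$.

Let $(\sigma,k)\in\mathscr W$ and suppose that \eqref{stability} fails. Then there are unit vectors $f_j\in L^2(\Omega)$, converging weakly to some $f$, with $Nf_j\to0$ in $H^1(\Omega')$. We have $Nf=0$ on $\Omega'$, so $\|\A_1f\|^2=\langle Nf,f\rangle=0$ and $f=0$. By compactness $A_bf_j\to0$ in $H^1(\Omega')$, which contradicts Lemma \ref{elliptic}.

Thus \eqref{stability} holds at $(\sigma,k)$ with some constant $C$. By the continuity of $N$, it holds with the constant $2C$ for all nearby pairs. These pairs consequently belong to $\mathscr W$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
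\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the set of $\sigma$ for which $I_{\sigma,F}$ is injective, and put
\[
\mathscr V=\mathscr W\cup\{(\sigma,k)\in\mathscr U:\sigma\notin\overline\Sigma\}.
\]
This is an open subset of $\mathscr U$. By \eqref{same} it contains $(\sigma,0)$ for every $\sigma\in\Sigma$. If $Y$ is a magnetic field, then $0\in\Sigma$ by Proposition \ref{zero}.

\smallskip
\textbf{(1) Uniqueness.} A pair in $\mathscr V$ with $\sigma\in\Sigma$ lies in $\mathscr W$, so $\A_1$ is injective. It remains to prove that $\mathscr V$ is dense.

Fix $\sigma\in\Sigma$ and any $k$. By Proposition \ref{open} at $(\sigma,0)$, the operator $\Pi^*E\Pi:L^2(\Omega)\to H^1(\Omega')$ is bounded below. It therefore has a bounded left inverse $Q$, obtained by projecting onto its closed range and inverting.

Suppose that $(\sigma,\lambda k)\in\mathscr U\setminus\mathscr W$. Take $0\neq f\in L^2(\Omega)$ with $\A_1f=0$, and let $u$ be the corresponding solution. Then
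\[
u=G(\Pi f+\lambda Ku),\qquad R(\Pi f+\lambda Ku)=0 .
\]
Applying $Q\Pi^*R^*$ to the second equation gives $f=-\lambda Q\Pi^*EKu$. In particular $u\ne0$ and $\lambda\ne0$. The first equation becomes
\begin{equation}\label{eigen}
u=\lambda Zu,\qquad Z=GK-(G\Pi)\,Q\,(\Pi^*EK).
\end{equation}
The operator $Z$ does not depend on $\lambda$. It is compact on $L^2(M)$ by Lemmas \ref{compact} and \ref{smoothing}, so it has only countably many eigenvalues.

In view of Theorem \ref{wellposed}, $(\sigma,\lambda k)\in\mathscr W$ for all but countably many $\lambda$. Letting $\lambda\to1$, we see that $\overline{\mathscr W}$ contains every pair with $\sigma\in\Sigma$, hence every pair with $\sigma\in\overline\Sigma$. The remaining pairs lie in the closure of the second part of $\mathscr V$, because $\mathscr U$ is dense.

\smallskip
\textbf{(2) Stability.} The pairs in question lie in $\mathscr W$, so Proposition \ref{open} applies.
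\end{proof}

\begin{remark}
Only the scalar $\lambda$ was varied in the density argument. So for $\sigma\in\Sigma$, the conclusions also hold for a relatively open and dense set of the product kernels considered in \cite{LZ}.
\end{remark}

\appendix
\section{The transform without absorption}\label{app:zero}
This appendix serves only to place $(0,0)$ in $\mathscr V$. We use two known facts.

The first is Maupertuis' principle \cite[Proposition 1]{AZ}. If $Y$ is a magnetic field, the time change $ds=p^2dt$ turns the trajectories into unit speed magnetic geodesics of the metric $p^2dx^2$. Hence $I_{0,F}f$ is the magnetic ray transform of $f/p^2$.

The second is \cite[Theorem 5.3]{DPSU}: the ray transform of a simple magnetic system is injective on $L^2$ functions. Here \emph{simple} means that the magnetic exponential map at each point is a diffeomorphism onto the closed domain, and that $(\varrho\circ\gamma)''(0)>0$ for every magnetic geodesic $\gamma$ tangent to the boundary at time $0$, where $\varrho$ is a boundary defining function that is positive outside. The two facts are also combined in \cite[Theorem 6.1]{MT}. We only have to account for our weaker notion of convexity.

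\begin{proposition}\label{zero}
If $Y$ is a magnetic field and there are no conjugate points, then $I_{0,F}$ is injective on $L^2(\Omega)$.
\end{proposition}

\begin{proof}
Choose a smooth function $\varrho$ that vanishes near $\overline\Omega$ and on $\p\Omega_1$, and whose gradient on $\p\Omega_1$ is the outer unit normal. Convexity gives $(\varrho\circ\gamma)''(0)\ge0$ for trajectories tangent to $\p\Omega_1$. Replacing $\varphi$ by $\varphi-\delta\varrho$ increases this quantity by $\delta$ and does not change $I_{0,F}$.

For small $\delta>0$ the new system is still non-trapping and without conjugate points. Indeed, each old trajectory can be followed slightly past its exit, to a point outside $\overline\Omega_1$, with the smooth function $t^{1-n}\det(\p\gamma/\p(t,v))$ nonzero all the way. These are open conditions, and $\overline M$ is compact.

Now move $\p\Omega_1$ slightly inward. This gives a domain $\Omega_2\Supset\Omega$ whose boundary still satisfies the strict second order inequality. By Lemma \ref{geometry}, applied with $\Omega_2$ in place of $\Omega$, and by continuity, the arc joining two points of $\overline\Omega_2$ stays in $\overline\Omega_2$. By the same lemma, $\overline\Omega_2$ is then simple. If $I_{0,F}f=0$, the magnetic ray transform of $f/p^2$ on $\overline\Omega_2$ vanishes, and so $f=0$.
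\end{proof}

\section{Conjugate points}\label{app:conj}

\begin{proposition}
Let $n=2$, $Y=0$, $\tau=1$ and $\varphi(x)=1-\frac12(1+|x|^2)^{-1}$. Let $\Omega$ and $\Omega_1$ be the discs of radii $2$ and $3$ about the origin. Both are non-trapping and strictly convex with respect to $F$, and $I_{0,F}$ is injective. However, for $(\sigma,k)=(0,0)$ there is no constant $C$ such that
\[
\|f\|_{L^2(\Omega)}\le C\|\A_1^*\A_1f\|_{H^1(\Omega_1)}\qquad\text{for all }f\in L^2(\Omega).
\]
\end{proposition}

\begin{proof}
Here $p^2=(1+|x|^2)^{-1}$. Every trajectory satisfies
\[
\frac{d^2}{dt^2}\frac{|\gamma|^2}2=p(\gamma)^2-\gamma\cdot\nabla\varphi(\gamma)=(1+|\gamma|^2)^{-2}>0,
\]
which gives non-trapping and convexity. As in Appendix \ref{app:zero}, $I_{0,F}f$ is the geodesic X-ray transform of $f/p^2$ for the metric $p^2dx^2$. For a radial metric satisfying the Herglotz condition $(rp(r))'>0$, this transform is injective on $L^2$ of every annulus adjacent to the boundary \cite{dHI}. Since $(rp)'=(1+r^2)^{-3/2}$, the transform $I_{0,F}$ is injective.

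Along the unit speed geodesic $s\mapsto(\sinh s,0)$ the Gauss curvature is $2/\cosh^2s$, and $1-s\tanh s$ solves the Jacobi equation. This function is positive at $s=0$ and negative where $\sinh s=\pm2$. So $\Omega$ contains a pair of conjugate points.

On a non-trapping surface with such a pair, the geodesic X-ray transform $X$ satisfies no estimate $\|f\|_{H^{s_1}}\le C\|Xf\|_{H^{s_2}}$ for smooth $f$ supported in a fixed neighborhood of the pair, whatever $s_1$ and $s_2$ are. This is proved in \cite[Section 4]{MSU}; see also \cite[Section 1]{HMS}. Hence there are $f_j\in C_c^\infty(\Omega)$ with $\|f_j\|_{L^2}=1$ and $\|\A_1f_j\|_{H^1}\to0$.

The trajectories that meet $\overline\Omega$ cross $\p\Omega_1$ uniformly transversally, so on them $z\mapsto z_+$ is a smooth submersion up to the boundary. Since $\A_1^*=\Pi^*R^*$, formula \eqref{Rstar} gives
\[
\|\A_1^*\A_1f_j\|_{H^1(\Omega_1)}\le C\|\A_1f_j\|_{H^1}\to0 .\qedhere
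\]
\end{proof}

\end{document}
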